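\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\M{{\mathfrak M}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\cF{{\mathcal F}}
\def\oR{\overline{R}}
\def\oT{\overline{T}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Northcott's inequality for arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. Primary 13D40; Secondary 13A30, 13C40, 13H15.}

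\begin{abstract}
Let $I$ be any proper ideal in a Noetherian local ring. We express the generalized Hilbert coefficient $j_1(I)$ as a sum of lengths minus one further length, which measures the failure of a residual surface to be Cohen-Macaulay. Under the hypotheses of Y. Xie's generalized Northcott inequality, this formula adds a new nonnegative term to the known bound. The improved bound is attained exactly when the reduction number of $I$ is at most one, with no Artin-Nagata condition and no assumption on the depth of $R/I$. We also correct the criterion for equality in the original bound and extend Narita's inequality to $j_2(I)$. Without $G_d$ or any residual condition, we prove $j_1(I)\geq 0$ when the associated graded ring is Cohen-Macaulay, and when the blowup is normal over an equidimensional, universally catenary ring. In contrast, $G_d$ alone does not bound $j_1(I)$ from below, even for ideals of $j$-multiplicity $8$ in a regular local ring of dimension $4$.
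\end{abstract}

\maketitle

\section{Introduction}

The first few Hilbert coefficients of an ideal carry much information about its blowup algebras. Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field, and let $I$ be an $\m$-primary ideal with minimal reduction $J$. D. G. Northcott \cite{No} proved that
$$e_1(I)\geq e_0(I)-\lambda(R/I)=\lambda(I/J),$$
and M. Narita \cite{Na} proved that $e_2(I)\geq 0$. By the work of C. Huneke \cite{H} and A. Ooishi \cite{O}, Northcott's bound is attained precisely when the reduction number $r(I)$ is at most one, and then $G={\rm gr}_I(R)$ is Cohen-Macaulay. S. Huckaba and T. Marley \cite{HM} refined the bound. S. Goto and K. Nishida \cite{GN} found a version of it for rings that are not Cohen-Macaulay.

For an arbitrary ideal one uses the Hilbert polynomial of $H^0_{\m}(G)$. Its normalized coefficients $j_i(I)$ are the generalized Hilbert coefficients of C. Polini and Y. Xie \cite{PX1} (see also \cite{FOV} and \cite{C}). The first of them is the $j$-multiplicity of R. Achilles and M. Manaresi \cite{AM}. As W. V. Vasconcelos points out in \cite{V}, some of the classical relations among $e_0,e_1,e_2$ are not known for these numbers.

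The work closest to ours is that of Y. Xie \cite{X}, which we quote with the numbering of the arXiv version. Suppose that $R$ is Cohen-Macaulay and that $I$ has analytic spread $\ell(I)=d$, satisfies $G_d$ and is weakly $(d-2)$-residually $(S_2)$. Let $x_1,\ldots,x_d$ be general in $I$, and put $J_s=(x_1,\ldots,x_s)$ and $J=J_d$. From a formula for the generalized Hilbert function, Xie deduced \cite[Theorem 4.1]{X} that
\begin{equation}\label{xie}
j_1(I)\geq \lambda(I/J)+\gamma,\qquad
\gamma=\lambda\Big(R\big/\big[(J_{d-1}:I)+\big((J_{d-2}:I)+I\big):\m^\infty\big]\Big).
\end{equation}
Assuming also $AN^-_{d-2}$ and $\depth R/I\geq\min\{1,\dim R/I\}$, \cite[Theorem 4.2]{X} states that equality holds if and only if $r(I)\leq 1$. Under these extra assumptions, A. Mafi and D. Naderi \cite{MN} added the term $\lambda(I^2/JI)$ to the bound for ideals that are not $\m$-primary.

In this paper we replace (\ref{xie}) by an equality that needs none of these hypotheses. In Section 2 we prove, for every proper ideal of a Noetherian local ring, that
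\begin{equation}\label{intro}
j_1(I)=\sum_{n\geq 0}v_n+\gamma+\rho-\delta
\end{equation}
(Theorem \ref{main}). The terms on the right are explicit lengths attached to a ring $T$ of dimension at most two, and $\delta=0$ if and only if $\depth T\geq 2$.

In Section 3 we return to the hypotheses of (\ref{xie}). There $\delta=0$, and we obtain
$$j_1(I)\geq\lambda(I/J)+\gamma+\rho,\qquad\mbox{with equality if and only if } r(I)\leq 1,$$
without $AN^-_{d-2}$ or any condition on $\depth R/I$ (Theorem \ref{sharp}). The new term $\rho$ can be arbitrarily large, and because of it $r(I)\leq 1$ does not imply equality in (\ref{xie}). Thus one implication of \cite[Theorem 4.2]{X} fails. Theorem \ref{equality} gives the correct criterion. In Section 4 we give cohomological formulas for $j_2(I),\ldots,j_d(I)$ and extend Narita's inequality. In the last section we prove $j_1(I)\geq 0$ for two classes of ideals that need not satisfy $G_d$. We then show that (\ref{xie}) becomes false, even in a regular ring, if its residual hypothesis is dropped. So the term $\delta$ in (\ref{intro}) cannot be omitted.

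\section{Formulas for $j_1(I)$}

Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d\geq 2$ with $k$ infinite, and $I$ is a proper ideal. Lengths are taken over $R$, and the zero module has infinite depth. For a module-finite $R$-algebra $B$ we put
$$G(B)={\rm gr}_{IB}(B),\qquad W(B)=H^0_{\m}(G(B)),\qquad L(B)=G(B)/W(B),$$
and we omit $B$ when $B=R$. Depths of graded $G$-modules refer to the homogeneous maximal ideal $\M$. The {\it generalized Hilbert coefficients} are defined by
$$\sum_{l=0}^n\lambda(W_l)=\sum_{i=0}^d(-1)^ij_i(I)\binom{n+d-i}{d-i}\qquad (n\gg0).$$
One has $j_0(I)\neq0$ if and only if $\ell(I)=d$ \cite{NU}.

Let $R^+=R[[u]]$ and $I^+=(I,u)$. The associated graded ring of $I^+$ is a polynomial ring in one variable over $G$, so $j_i(I^+)=j_i(I)$ for $i\leq d$. Hence the assumption $d\geq2$ is no restriction in computing $j_1(I)$.

A property holds for {\it general} elements of an ideal if it holds for all linear combinations of fixed generators whose coefficients, modulo $\m$, lie in some dense open set. For $x\in I$, let $x^*$ be its class in $G_1$. A sequence $x_1,\ldots,x_d$ in $I$ is {\it filter-regular} on a finite graded $G$-module $N$ if each $x_s^*$ is injective on $N/(x_1^*,\ldots,x_{s-1}^*)N$ in large degrees. Equivalently, the Koszul homology $H_j(x_1^*,\ldots,x_s^*;N)$ vanishes in large degrees for all $j\geq1$ and $s\leq d$. The class of modules on which a given sequence is filter-regular is therefore closed under extensions.

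\begin{Lemma}\label{general}
Let $N$ be a finite graded $G$-module.
\begin{itemize}
\item[(a)] Let $f\in\m$ be $N$-regular and let $x_1,\ldots,x_d$ be filter-regular on $N/fN$. Then the sequence is filter-regular on $N$, and $f$ is injective on each $N/(x_1^*,\ldots,x_s^*)N$ in large degrees.
\item[(b)] General elements $x_1,\ldots,x_d$ of any reduction of $I$ are filter-regular on $N$.
\end{itemize}
\end{Lemma}

\demo Part (a) follows from the long exact sequence of Koszul homology and Nakayama's lemma in each degree.

If $\m N=0$, part (b) is the classical statement about general linear forms over an infinite field. By taking extensions it holds for every $N$ killed by a power of $\m$. In general, put $N'=N/H^0_{\m}(N)$ and choose an $N'$-regular element $f\in\m$. By (a) it suffices to treat $N'/fN'$, and we conclude by induction on the dimension of the support in ${\rm Spec}\,R$. \QED

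We call $x_1,\ldots,x_d$ {\it admissible} if it is filter-regular on $W$ and on $L/fL$ for some $L$-regular $f\in\m$. Such a sequence is filter-regular on $L$ and on $G$, and general sequences are admissible. We fix an admissible sequence and set
$$J_s=(x_1,\ldots,x_s),\quad J=J_d,\quad K_s=J_s:I^\infty,\quad R_s=R/K_s,\quad S=R_{d-2},\quad \oR=R_{d-1}.$$

The ideal $I$ satisfies $G_d$ if $I_\p$ is generated by $\hgt\p$ elements for every $\p\in V(I)$ with $\hgt\p\leq d-1$. In this case general elements also satisfy
\begin{equation}\label{Gd}
I_\p=(J_s)_\p\quad\mbox{whenever } \p\in V(I) \mbox{ and } \hgt\p\leq s\leq d-1
\end{equation}
(see \cite{U} or \cite[Lemma 3.1]{PX}). Whenever $G_d$ is assumed, we require (\ref{Gd}) of our sequence.

The next lemma is a form of the hyperplane section theorem of \cite{PX1}.

\begin{Lemma}\label{section}
Let $0\leq s\leq d$ and $n\gg0$.
\begin{itemize}
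\item[(a)] $K_s\cap I^{n+1}=J_sI^n$.
\item[(b)] If $s<d$, then $x_{s+1}$ is $R_s$-regular and $I^{n+1}R_s:x_{s+1}=I^nR_s$.
\item[(c)] In degree $n$, the modules $G(R_s)$, $W(R_s)$, $L(R_s)$ are the reductions of $G$, $W$, $L$ modulo $x_1^*,\ldots,x_s^*$. For $s<d$,
$$\lambda(W(R_s)_n)=\sum_{i=0}^{d-1-s}(-1)^ij_i(I)\binom{n+d-1-s-i}{d-1-s-i}.$$
\end{itemize}
\end{Lemma}

\demo We use two standard facts about superficial elements \cite[Section 8.5]{SH}. First, $J_s\cap I^{n+1}=J_sI^n$ for $n\gg0$. Second, if $x$ is filter-regular on $G(B)$, then $(0:_Bx)\cap I^nB=0$ and $I^{n+1}B:x=I^nB+(0:_Bx)$ for $n\gg0$.

The Artin-Rees lemma gives $K_s\cap I^{n+1}\subseteq J_s$. This proves (a) and the assertion about $G(R_s)$. Hence $x_{s+1}$ is filter-regular on $G(R_s)$. As $R_s$ has no $I$-torsion, (b) follows.

The sequence $0\to W\to G\to L\to0$ stays exact in large degrees modulo $x_1^*,\ldots,x_s^*$. By Lemma \ref{general}(a), its last term then has no $\m$-torsion in large degrees. This identifies $W(R_s)_n$ and $L(R_s)_n$. By filter-regularity on $W$, the length $\lambda(W(R_s)_n)$ is the $s$-th backward difference of $\lambda(W_n)$. \QED

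By (b) we have $\dim R_s\leq d-s$. Hence $R_d=0$, and $J$ is a reduction of $I$ by (a). Moreover, $\oR$ is zero or Cohen-Macaulay of dimension one, and $\oR/x_d\oR$ has finite length.

For the rest of this section put $x=x_{d-1}$. A {\it model} is a ring $T$ with $S\subseteq T\subseteq S_x$, finite over $S$, such that
$$I^nT=I^nS\ \mbox{ for } n\gg0\qquad\mbox{and}\qquad IT_\p=xT_\p\ \mbox{ for all }\p\in V(I)\setminus\{\m\}.$$
If $I$ satisfies $G_d$, then $S$ itself is a model by (\ref{Gd}). For every ideal $I$, the ring
\begin{equation}\label{model}
T=I^nS:_{S_x}I^nS\qquad(n\gg0)
\end{equation}
is a model. Indeed, it lies in $x^{-n}S$ and satisfies $I^nT=I^nS$. For $\p\in V(I)\setminus\{\m\}$ we have $\oR_\p=0$, so Lemma \ref{section}(a) gives $I^{n+1}S_\p=xI^nS_\p$. Thus $x^{-1}IS_\p\subseteq T_\p$.

Given a model $T$, put $K=xT:_TI^\infty$, $D=IT:_T\m^\infty$ and $\oT=T/K$, and define
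\begin{align*}
v_n&=\lambda(I^{n+1}\oT/JI^n\oT), &\gamma&=\lambda(T/(K+D)),\\
\rho&=\sum_{n\geq0}\lambda\big(L(T)_{n+1}/x^*L(T)_n\big), &\delta&=\lambda\big(H^0_{\m}(T/xT)\big).
\end{align*}
Since $x$ is $T$-regular, $\delta=0$ if and only if $\depth_RT\geq2$.

\begin{Theorem}\label{main}
Let $I$ be any proper ideal of $R$ and let $T$ be any model. The numbers above are finite, $v_n=0$ for $n\gg0$, $j_0(I)=\lambda(\oT/x_d\oT)$, and
$$j_1(I)=\sum_{n\geq0}v_n+\gamma+\rho-\delta.$$
\end{Theorem}

\demo The $R$-modules $\oT$ and $\oR$ have no $I$-torsion and agree outside $V(I)$, so they have the same associated primes. Thus $\dim\oT\leq1$ and $x_d$ is $\oT$-regular. Put $e_0=\lambda(\oT/x_d\oT)$. Then $\lambda(I^n\oT/x_dI^n\oT)=e_0$, so $\lambda(I^n\oT/I^{n+1}\oT)=e_0-v_n$. Since $J$ is a reduction, $v_n=0$ for $n\gg0$, and
\begin{equation}\label{curve}
\lambda(\oT/I^{n+1}\oT)=e_0(n+1)-\sum_{i\geq0}v_i\qquad(n\gg0).
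\end{equation}

For a map whose kernel and cokernel have finite length, call $\lambda({\rm coker})-\lambda(\ker)$ its {\it index}. By the snake lemma, the index is additive in short exact sequences. The map $x^*:G(T)_i\to G(T)_{i+1}$ is bijective on the punctured spectrum of $R$. Hence the induced map $L(T)_i\to L(T)_{i+1}$ is injective, and its cokernel has a finite length $\rho_i$. So the first map has index
$$\lambda(W(T)_{i+1})-\lambda(W(T)_i)+\rho_i.$$
The rings $G(T)$ and $G(S)$ agree in large degrees. By Lemma \ref{section}(c), $\rho_i=\lambda(L(\oR)_{i+1})=0$ for $i\gg0$, and $\rho$ is finite.

For $0\leq i<n$, the maps $x^*:G(T)_i\to G(T)_{i+1}$ are the graded pieces of the map $x:T/I^nT\to IT/I^{n+1}T$. Adding their indices gives a variant of Singh's formula, valid for all $n\geq0$:
\begin{equation}\label{singh}
\lambda(W(T)_n)=\lambda(D/IT)+\lambda\Big(\frac{IT}{xT+I^{n+1}T}\Big)-\lambda\Big(\frac{I^{n+1}T:x}{I^nT}\Big)-\sum_{i<n}\rho_i.
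\end{equation}
The third term on the right vanishes for $n\gg0$, because $x$ is regular on $T$ and filter-regular on $G(T)$.

The module $U=(K\cap IT)/xT$ is killed by a power of $I$ and vanishes on $V(I)\setminus\{\m\}$. So it has finite length. It is the kernel of $IT/xT\to I\oT$, and by Artin-Rees it meets $I^n(IT/xT)$ trivially for $n\gg0$. Therefore, for $n\gg0$,
\begin{equation}\label{step}
\lambda(W(T)_n)=\lambda(D/IT)+\lambda(U)-\lambda(\oT/I\oT)+\lambda(\oT/I^{n+1}\oT)-\rho .
\end{equation}

Next, $K\cap D=xT:_T\m^\infty$. Indeed, $T/(K\cap D)$ has no $\m$-torsion, and at every prime $\p\neq\m$ one of $K_\p$, $D_\p$ equals $xT_\p$. The first term of the exact sequence
$$0\to \frac{K\cap D}{K\cap IT}\to \frac{D}{IT}\to \frac{\oT}{I\oT}\to \frac{T}{K+D}\to0$$
thus has length $\delta-\lambda(U)$. Hence
\begin{equation}\label{four}
\lambda(D/IT)+\lambda(U)-\lambda(\oT/I\oT)=\delta-\gamma.
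\end{equation}
Substituting (\ref{curve}) and (\ref{four}) into (\ref{step}), we get
$$\lambda(W(T)_n)=e_0(n+1)-\Big(\sum_{i\geq0}v_i+\gamma+\rho-\delta\Big)\qquad(n\gg0).$$
By Lemma \ref{section}(c), the left side is $j_0(I)(n+1)-j_1(I)$. \QED

\begin{Corollary}\label{north}
For every proper ideal $I$ and every model $T$,
$$j_1(I)+\delta\geq\lambda(I\oT/J\oT)+\gamma+\rho,$$
with equality if and only if $I^2\oT=JI\oT$. If $\depth_RT\geq2$, then
$$v_0+\gamma=j_0(I)-\lambda(H^0_{\m}(T/IT)),$$
and therefore $j_1(I)\geq j_0(I)-\lambda(H^0_{\m}(T/IT))+\rho\geq0$.
\end{Corollary}

\demo The first assertion holds because $v_1=0$ forces $v_n=0$ for all $n\geq1$. If $\delta=0$, then $U=0$. The second assertion now follows from (\ref{four}) and $v_0=j_0(I)-\lambda(\oT/I\oT)$. \QED

Under $G_d$ the negative term can be absorbed into $j_1(J)$. For $\m$-primary ideals, the following result gives the inequality $e_1(I)-e_1(J)\geq e_0(I)-\lambda(R/I)$ of \cite{GN}.

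\begin{Corollary}
Let $I$ satisfy $G_d$, and let $J$ be generated by $d$ general elements of $I$. Form $\oR$ from general generators $x_1,\ldots,x_d$ of $J$. Then
$$j_1(I)-j_1(J)\geq j_0(I)-\lambda(\oR/I\oR).$$
\end{Corollary}

\demo By (\ref{Gd}), the reduction $J$ agrees with $I$ on the punctured spectrum. Its general generators are admissible for both ideals by Lemma \ref{general}(b), and they satisfy (\ref{Gd}) for both. Apply Theorem \ref{main} to $I$ and to $J$ with $T=S$. The ring $S$ and the ideals $K$, $D$ are the same in both cases, and hence so are $\gamma$ and $\delta$. For $J$ all the $v_n$ vanish.

We have $\rho=\lambda(L(S)_n/(x^*)^nL(S)_0)$ for $n\gg0$. The module $L(S)_n$ formed from $J$ embeds in the one formed from $I$, with equality for $n=0$. So the value of $\rho$ for $J$ is at most its value for $I$, and $j_1(I)-j_1(J)\geq v_0$. \QED

\section{A sharp form of Northcott's inequality}

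Let $\mathfrak a\subseteq I$ be generated by $s$ elements. The ideal $\mathfrak a:I$ is a {\it geometric $s$-residual intersection} if $\mathfrak a_\p=I_\p$ for all primes of height less than $s$ and for all $\p\in V(I)$ of height $s$. Suppose that $R$ is Cohen-Macaulay. The ideal $I$ is {\it weakly $(d-2)$-residually $(S_2)$} if $R/(\mathfrak a:I)$ satisfies $(S_2)$ for all such ideals with $s\leq d-2$. It satisfies $AN^-_{d-2}$ if these rings are Cohen-Macaulay.

{\it In this section $R$ is Cohen-Macaulay, $\ell(I)=d$, and $I$ satisfies $G_d$ and is weakly $(d-2)$-residually $(S_2)$. The elements $x_1,\ldots,x_d$ are general in $I$, and $T=S$.} These are the hypotheses of \cite[Theorem 4.1]{X}. For general elements one has $r_J(I)=r(I)$ \cite[8.6.6]{SH}.

The first lemma is essentially known (see \cite{U} and \cite{CEU}). We prove it in the form that we need.

\begin{Lemma}\label{residual}
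{\rm (a)} For $0\leq s\leq d-1$, one has $K_s\cap I=J_s$ and $K_s=J_s:I$.

{\rm (b)} Let $0\leq s\leq d-2$ and $\p\in\Ass_R(R_s/x_{s+1}R_s)$. Then $\p\neq\m$, and if $\p\supseteq I$, then $I(R_s)_\p=x_{s+1}(R_s)_\p$.
\end{Lemma}

\demo In (a) the first equality implies the second. At an associated prime of $R$, the ideal $I$ is either zero or the unit ideal. Hence $K_0\cap I=0$.

Assume (a) for some $s\leq d-2$. By (\ref{Gd}) and the bound $\dim R_s\leq d-s$, the ideal $K_s$ is a geometric $s$-residual intersection. So $R_s$ satisfies $(S_2)$, and $\dim(R_s)_\p=1$ for $\p$ as in (b). The minimal primes of $K_s$ are minimal over $J_s$, so they have height at most $s$. Since $R$ is Cohen-Macaulay, $\hgt\p\leq s+1$. Now (b) follows from (\ref{Gd}).

Localizing at these primes gives $K_{s+1}R_s\cap IR_s=x_{s+1}R_s$. Therefore
$$K_{s+1}\cap I\subseteq (K_s+x_{s+1}R)\cap I=J_{s+1},$$
which is (a) for $s+1$. \QED

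By the lemma, $\delta=0$ and $\gamma$ is the length in (\ref{xie}). Also $I/J\cong I\oR/J\oR$, so $v_0=\lambda(I/J)$. Theorem \ref{main} becomes
\begin{equation}\label{exact}
j_1(I)=\lambda(I/J)+\gamma+\rho+\sum_{n\geq1}\lambda(I^{n+1}\oR/JI^n\oR).
\end{equation}
Under the hypotheses of Mafi and Naderi one has $v_1=\lambda(I^2/JI)$ (see \cite{MN} and \cite[Lemma 3.2]{PX}). Thus $j_1(I)$ exceeds their bound by exactly $\rho+\sum_{n\geq2}v_n$.

To lift information from $\oR$ to $R$ we adapt Sally's descent, using the Ratliff-Rush filtration (compare \cite{HM} and \cite{RV}).

\begin{Lemma}\label{descent}
Assume that $G(\oR)$ is Cohen-Macaulay. Then $x_{s+1}^*$ is regular on $G(R_s)$ for $0\leq s\leq d-1$, and $I^{n+1}/JI^n\cong I^{n+1}\oR/JI^n\oR$ for all $n\geq0$.
\end{Lemma}

\demo Put $F_s^n=\bigcup_l(I^{n+l}R_s:_{R_s}I^l)$. Lemma \ref{section}(b) gives $F_s^{n+1}:x_{s+1}=F_s^n$. For $s\leq d-2$ we have $K_{s+1}R_s\cap F^1_s=x_{s+1}R_s$. To check this, localize at a prime $\p$ as in Lemma \ref{residual}(b). If $\p\not\supseteq I$, the first ideal becomes $x_{s+1}(R_s)_\p$. If $\p\supseteq I$, the second one does. Consequently
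\begin{equation}\label{RR}
K_{s+1}R_s\cap F_s^{n+1}=x_{s+1}F_s^n\qquad(n\geq0).
\end{equation}

We show by descending induction on $s$ that $F^n_s=I^nR_s$ for all $n$. This holds for $s=d-1$, since $x_d^*$ is regular on $G(\oR)$. If it holds for $s+1$, then $F_s^{n+1}\subseteq I^{n+1}R_s+K_{s+1}R_s$. By (\ref{RR}), $F_s^{n+1}=I^{n+1}R_s+x_{s+1}F_s^n$, and induction on $n$ completes the step.

It follows that $I^{n+1}R_s:x_{s+1}=I^nR_s$ for all $n$, which is the first assertion. By (\ref{RR}), the kernel of $I^{n+1}R_s\to I^{n+1}R_{s+1}$ lies in $JI^nR_s$. Together with $K_0\cap I=0$, this gives the second. \QED

Suppose for the moment that $I$ satisfies $AN^-_{d-2}$. Put $C_0=R$ and $C_s=R_{s-1}/x_sR_{s-1}$ for $1\leq s\leq d-1$. Both $C_s$ and $R_s$ are Cohen-Macaulay of dimension $d-s$. So $\Omega_s=\ker(C_s\to R_s)$ has depth at least $d-s$. Lemma \ref{residual}(a) gives $\Omega_s\cap IC_s=0$. Hence there is an exact sequence, with $\Omega_s$ in degree zero,
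\begin{equation}\label{omega}
0\to\Omega_s\to G(C_s)\to G(R_s)\to0 .
\end{equation}

\begin{Theorem}\label{sharp}
Under the standing hypotheses of this section, the following hold.
\begin{itemize}
\item[(a)] $j_1(I)\geq\lambda(I/J)+\gamma+\rho$, with equality if and only if $r(I)\leq1$.
\item[(b)] $j_1(I)\geq\sum_{n\geq0}\lambda\big(I^{n+1}/(J\cap I^{n+1})\big)+\gamma+\rho$, with equality if and only if $J\cap I^{n+1}=JI^n$ for all $n\geq0$.
\item[(c)] If $I$ satisfies $AN^-_{d-2}$ and equality holds in {\rm (a)} or {\rm (b)}, then $G$ is Cohen-Macaulay.
\end{itemize}
\end{Theorem}

\demo Since $I/J\cong I\oR/J\oR$, there are natural surjections
$$\frac{I^{n+1}}{JI^n}\longrightarrow\frac{I^{n+1}\oR}{JI^n\oR}\longrightarrow
\frac{I^{n+1}\oR}{J\oR\cap I^{n+1}\oR}\cong\frac{I^{n+1}}{J\cap I^{n+1}}.$$
With (\ref{exact}), they give both inequalities and show that the stated conditions imply equality.

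Conversely, equality in (a) or (b) makes the second map bijective for all $n$. By the Valabrega-Valla criterion \cite{VV}, this means that $G(\oR)$ is Cohen-Macaulay. By Lemma \ref{descent} the first map is bijective as well, which proves (b). In case (a) we also have $v_1=0$, and so $I^2=JI$.

For (c) we use descending induction, starting from $\depth G(\oR)=1$. If $\depth G(R_s)\geq d-s$, then $\depth G(C_s)\geq d-s$ by (\ref{omega}). For $s\geq1$, the element $x_s^*$ is regular on $G(R_{s-1})$ with quotient $G(C_s)$, so $\depth G(R_{s-1})\geq d-s+1$. At $s=0$ we obtain $\depth G\geq d$. \QED

We now determine when the weaker bound (\ref{xie}) is attained. Polini and Xie \cite[Section 3]{PX1} observed that $r(I)\leq1$ does not force the generalized Hilbert series to have its classical shape, and they gave a sufficient condition for that shape. The condition below is necessary and sufficient. For $\m$-primary ideals its second half is vacuous.

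\begin{Theorem}\label{equality}
Assume that $I$ satisfies $AN^-_{d-2}$, and put $w=\lambda(H^0_{\m}(R/I))$. Then $\lambda(I/J)+\gamma=j_0(I)-w$, and the following are equivalent:
\begin{itemize}
\item[(a)] $j_1(I)=\lambda(I/J)+\gamma$;
\item[(b)] $r(I)\leq1$, and $I/\big(I\cap(I^2:\m^\infty)\big)$ can be generated by $d-1$ elements;
\item[(c)] $\displaystyle\sum_{n\geq0}\lambda(W_n)z^n=\frac{w+(j_0(I)-w)z}{(1-z)^d}$.
\end{itemize}
In this case $G$ and $W$ are Cohen-Macaulay, and $j_i(I)=0$ for $2\leq i\leq d$.
\end{Theorem}

\demo For $s\leq d-2$ we have $\depth\Omega_s\geq2$. So (\ref{omega}) gives an isomorphism and an exact sequence
\begin{equation}\label{WL}
W(C_s)\cong W(R_s),\qquad 0\to\Omega_s\to L(C_s)\to L(R_s)\to0 .
\end{equation}
Since $G(C_s)_0=G(R_{s-1})_0$, it follows that $\lambda(W(S)_0)=w$. Corollary \ref{north} now yields $\lambda(I/J)+\gamma=j_0(I)-w$. In particular (c) implies (a).

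The module in (b) is $L_1$. If (b) holds, then $L_1$ is generated by the general elements $x_1,\ldots,x_{d-1}$. Its quotient $L(S)_1$ is then generated by $x_{d-1}$. As $L(S)$ is a standard graded ring, $\rho=0$. Thus (a) follows from Theorem \ref{sharp}.

Now assume (a). By Theorem \ref{sharp}, $\rho=0$, $r(I)\leq1$ and $G$ is Cohen-Macaulay, and Lemma \ref{descent} applies. Since $\rho=0$, the element $x_{d-1}^*$ is regular on $L(S)$ with quotient $S/D$. Hence $\depth L(S)\geq2$. Since $U=0$ and $v_n=0$ for $n\geq1$, formula (\ref{singh}) reads
\begin{equation}\label{WS}
\lambda(W(S)_n)=w+\lambda(I\oR/I^{n+1}\oR)=w+nj_0(I)\qquad(n\geq0).
\end{equation}

Let $1\leq s\leq d-2$, and suppose that $\depth L(R_s)\geq d-s$. Then $\depth L(C_s)\geq d-s\geq2$ by (\ref{WL}). Put $W'=W(R_{s-1})$, $L'=L(R_{s-1})$ and $y=x_s^*$. The element $y$ is regular on $G(R_{s-1})$, hence on $W'$ and on $L'$. So we have an exact sequence
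$$0\to W'/yW'\to G(C_s)\to L'/yL'\to0 .$$
The module $N=H^0_{\m}(L'/yL')$ has finite length by Lemma \ref{section}(c), and $(L'/yL')/N=L(C_s)$. Hence $H^1_{\M}(L'/yL')=0$, and $y$ acts surjectively on $H^1_{\M}(L')$.

Because $H^0_{\m}(L')=0$, we have $H^1_{\M}(L')=H^0_{G_+}(H^1_{\m}(L'))$, which vanishes in negative degrees. As $y$ has degree one, $H^1_{\M}(L')=0$. Therefore $N=H^0_{\M}(L'/yL')=0$. We conclude that
$$L'/yL'=L(C_s),\qquad W'/yW'\cong W(R_s),\qquad\depth L'\geq d-s+1 .$$

By descending induction these statements hold for all $1\leq s\leq d-2$. Combine them with (\ref{WL}). The first gives $L_1/(x_1^*,\ldots,x_{d-2}^*)L_0=L(S)_1=x_{d-1}^*L(S)_0$, which proves (b). The second shows that the Hilbert series of $W$ is that of $W(S)$ divided by $(1-z)^{d-2}$, so (\ref{WS}) proves (c). The third gives $\depth L\geq d$, and hence $\depth W\geq d$. \QED

\begin{Example}\label{triangle}
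{\rm Let $R=k[[a,b,c]]$ and $I=(ab,bc,ca)$. This ideal has height two, is generically a complete intersection and has $\ell(I)=3$. It satisfies $G_3$ and $AN_1^-$, the ring $R/I$ is Cohen-Macaulay, and $r(I)=0$.

An induction on $n$ shows that a monomial lies in $I^n$ exactly when its degree is at least $2n$ and any two of its exponents add up to at least $n$. So $W_n$ has a basis consisting of the monomials of degree $2n$ with all exponents at most $n-1$, and those of degree $2n+1$ with all exponents at most $n$. Counting them gives
$$\sum_{n\geq 0}\lambda(W_n)z^n=\frac{z+z^3}{(1-z)^3}.$$
Thus $j_0(I)=2$ and $j_1(I)=4$, whereas the bounds of \cite{X} and \cite{MN} both equal $2$. Here $\rho=2$, and the ``if'' part of \cite[Theorem 4.2]{X} fails. The series computed in \cite[Section 3]{PX1} for the rational normal quartic leads to the same conclusion.

The term $\rho$ is unbounded. Let $R=k[[a,b]]$ and $I=f\m$, where $f$ has order $m\geq1$. Then $W_n\cong\m^{n-m}/\m^{n+1}$ for $n\geq m$, so $j_0(I)=m+1$ and $j_1(I)=\binom{m+1}{2}$. Since $w=1$, the bound (\ref{xie}) is only $m$, and $\rho=\binom m2$.}
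\end{Example}

\section{Formulas for $j_i(I)$ and Narita's inequality}

We return to the general setting of Section 2. Let $X_s=\Proj R_s[It]$, and let $\cW_s$ be the sheaf on $X_s$ associated to $W(R_s)$. We write $h^q$ for the length of $H^q$, and $\chi=\sum_q(-1)^qh^q$. For every integer $n$, the number $\chi(\cW_s(n))$ is the value of the polynomial in Lemma \ref{section}(c). In particular,
\begin{equation}\label{chi}
\chi(\cW_{d-1-i}(-1))=(-1)^ij_i(I)\qquad(0\leq i\leq d-1).
\end{equation}

For $2\leq i\leq d-1$, put $s=d-1-i$ and
$$A=R_s[It]/x_{s+1}R_s[It],\qquad Y_i=\Proj\big(A/H^0_{\m}(A)\big).$$
Here $x_{s+1}$ has degree zero. We define $Y_d$ in the same way from $I^+\subseteq R^+$ and the sequence $u,x_1,\ldots,x_d$. This sequence is admissible for $I^+$, it inherits (\ref{Gd}), and it gives $(R^+)_0=R^+$ and $(R^+)_{s+1}=R_s$.

\begin{Proposition}\label{coh}
Let $2\leq i\leq d-1$ and $s=d-1-i$. Assume that $\depth R_s\geq3$, that $H^0(\cO_{X_s})=R_s$, and that $H^q(\cO_{X_s})$ has finite length for $q\geq1$. Then
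\begin{equation}\label{ji}
j_i(I)=\sum_{q=1}^{i-1}(-1)^{i-1-q}\,h^q(\cO_{Y_i}).
\end{equation}
\end{Proposition}

\demo Write $B=R_s$, $x=x_{s+1}$, $X=X_s$, $Y=Y_i$ and $\cF=\cO_X/x\cO_X$. For $n\gg0$, Lemma \ref{section} gives an exact sequence
$$0\to I^{n-1}B/I^nB\stackrel{x}{\longrightarrow}I^nB/xI^nB\to I^nR_{s+1}\to0 .$$
Its last term has no $\m$-torsion. Hence $H^0_{\m}(A)_n\cong W(B)_{n-1}$, and we obtain
\begin{equation}\label{Y}
0\to\cW_s(-1)\to\cF\to\cO_Y\to0 .
\end{equation}

Consider the cohomology sequence of $0\to\cO_X\stackrel{x}{\to}\cO_X\to\cF\to0$. It shows that $B/xB\to H^0(\cF)$ is injective with cokernel of a finite length $c$, and that
$$c+\sum_{q\geq1}(-1)^qh^q(\cF)=0 .$$
The map $B/xB\to H^0(\cO_Y)$ is bijective on the punctured spectrum. Its source has depth at least two and its target has no $\m$-torsion, so it is bijective. By (\ref{Y}), $c=h^0(\cW_s(-1))$, and the last display becomes
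$$\chi(\cW_s(-1))+\sum_{q\geq1}(-1)^qh^q(\cO_Y)=0 .$$

Finally, $\dim A\leq i+1$, and $\m$ contains a regular element on $A/H^0_{\m}(A)$. So the closed fiber of $Y$ has dimension at most $i-1$, and $H^q(\cO_Y)=0$ for $q\geq i$. Now apply (\ref{chi}). \QED

The formulas of \cite[Corollary 3.3]{X} contain many correction terms of both signs. In the following alternative, $j_2(I)$ is a single length.

\begin{Theorem}\label{narita}
Let $I$ satisfy $G_d$.
\begin{itemize}
\item[(a)] Assume that $d\geq3$ and $R_{d-3}$ is Cohen-Macaulay of dimension three, or that $d=2$ and $R$ is Cohen-Macaulay. Then
$$j_2(I)=h^1(\cO_{Y_2})\geq0 .$$
\item[(b)] Assume that $R$ is Cohen-Macaulay, $\ell(I)=d$ and $I$ satisfies $AN^-_{d-2}$. Then, for general $x_1,\ldots,x_d$, formula {\rm (\ref{ji})} holds for all $2\leq i\leq d$. In particular $j_2(I)\geq0$.
\end{itemize}
\end{Theorem}

\demo We begin with a remark. The ring $H^0(\cO_{X_s})$ lies between $R_s$ and $(R_s)_{x_{s+1}}$. So it equals $R_s$ as soon as $IR_s$ is locally principal at the associated primes of $R_s/x_{s+1}R_s$.

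(a) Passing to $R^+$ if $d=2$, we may assume $d\geq3$. Put $s=d-3$. An associated prime $\p$ of $R_s/x_{s+1}R_s$ has $\dim R/\p=2$, hence $\hgt\p\leq s+1$. By (\ref{Gd}) and the remark, $H^0(\cO_{X_s})=R_s$. By (\ref{Gd}) again, $I(R_s)_\p$ is generated by two elements for every $\p\neq\m$. Over $R_\p$, the scheme $X_s$ is therefore closed in a projective line, and $H^q(\cO_{X_s})_\p=0$ for $q\geq1$. So Proposition \ref{coh} applies.

(b) Lemma \ref{residual}(b) and the remark give $H^0(\cO_{X_s})=R_s$ for $s\leq d-2$. We claim that for $\p\neq\m$, $0\leq s\leq d-1$, $n\geq0$ and $q\geq1$,
$$H^0(\cO_{X_s}(n))_\p=I^n(R_s)_\p\qquad\mbox{and}\qquad H^q(\cO_{X_s}(n))_\p=0 .$$
This is clear if $\p\not\supseteq I$. Otherwise $\oR_\p=0$, and we use descending induction on $s$. By Lemma \ref{section} there are exact sequences
$$0\to\cO_{X_s}(n)\to\cO_{X_s}(n+1)\to\cO_{X_{s+1}}(n+1)\to0 .$$
Localize at $\p$ and let $n\geq0$. By the induction hypothesis, the last map is surjective on global sections, and $H^q(\cO_{X_s}(n))$ embeds in $H^q(\cO_{X_s}(n+1))$ for $q\geq1$. These modules are zero by Serre's vanishing theorem. The assertion about $H^0$ follows by induction on $n$. This proves the claim, and Proposition \ref{coh} gives (\ref{ji}) for $i\leq d-1$.

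For $i=d$ we run the induction one step further, to $R^+$. This is possible because $I^+$ is locally principal at the associated primes of $R^+/uR^+=R$. \QED

\section{Northcott's inequality without residual conditions}

We first give two situations in which $j_1(I)$ is nonnegative although $I$ need not satisfy $G_d$. For $\m$-primary ideals, part (a) is closely related to the positivity theorem for the first normal Hilbert coefficient due to S. Goto, J. Hong and M. Mandal \cite{GHM}. The use of generic elements in its proof follows S. Itoh \cite{I}.

\begin{Theorem}\label{noGd}
Let $I$ be any proper ideal of $R$.
\begin{itemize}
\item[(a)] Assume that $R$ is equidimensional and universally catenary and that $\Proj R[It]$ is normal. Then, after a purely transcendental extension of the residue field, there is an admissible sequence whose model {\rm (\ref{model})} has depth at least two. In particular $j_1(I)\geq0$.
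\item[(b)] If $G$ is Cohen-Macaulay, then
$$j_1(I)\geq j_0(I)-\lambda(H^0_{\m}(R/I))\geq0\qquad\mbox{and}\qquad j_2(I)\geq0 .$$
\end{itemize}
\end{Theorem}

\demo (a) Let $I=(a_1,\ldots,a_r)$, and let $z=(z_{ij})$ be a $d\times r$ matrix of variables. Pass to $R[z]_{\m R[z]}$, which changes neither the hypotheses nor the $j_i(I)$, and put $x_i=\sum_jz_{ij}a_j$. On the chart of the blowup where $a_l$ generates $I$, the elements
$$x_i/a_l=z_{il}+\sum_{j\neq l}z_{ij}a_j/a_l$$
can replace the $z_{il}$ as polynomial variables. Hence $x_1,\ldots,x_d$ is filter-regular on every extended module, and so it is admissible. For the same reason $X_{d-2}$ is normal.

The model (\ref{model}) is $T=H^0(\cO_{X_{d-2}})$, which is thus a finite product of normal domains. Each factor is a finite extension of a ring $R/\q$ with $\q$ minimal over $J_{d-2}$. Such a prime has $\dim R/\q\geq2$. By the dimension formula, every maximal ideal of $T$ has height at least two. Hence $\depth_RT\geq2$, and Corollary \ref{north} applies.

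(b) Passing to $R^+$, we may assume $d\geq3$. Let $E_s=\Proj G(R_s)$, and let $Z$ be the closed fiber of $E_0$. We use the Sancho de Salas sequence \cite{L}
$$\cdots\to H^q_{\M}(G)_n\to H^q_{\m}(G_n)\to H^q_Z(\cO_{E_0}(n))\to H^{q+1}_{\M}(G)_n\to\cdots .$$
It proves the case $s=0$ of the following assertions:
$$H^q_Z(\cO_{E_s}(n))=0\ \mbox{ for } n<0,\ q\leq d-2-s;\qquad H^0_Z(\cO_{E_s})\cong W_0 .$$
They follow for all $s\leq d-2$ from the exact sequences
$$0\to\cO_{E_s}(n-1)\to\cO_{E_s}(n)\to\cO_{E_{s+1}}(n)\to0 .$$
The sequence with $s=d-2$ also shows that $W_0$ embeds in $H^0_Z(\cO_{E_{d-1}})$.

Now $\cW_s$ is the subsheaf of sections of $\cO_{E_s}$ supported on $Z$. Hence $H^0(\cW_s(n))=H^0_Z(\cO_{E_s}(n))$, and $H^1(\cW_s(n))$ embeds in $H^1_Z(\cO_{E_s}(n))$. The support of $\cW_s$ has dimension at most $d-1-s$. We conclude that
\begin{align*}
j_0(I)&=h^0(\cW_{d-1})\geq\lambda(W_0),\\
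j_0(I)-j_1(I)&=\chi(\cW_{d-2})\leq h^0(\cW_{d-2})=\lambda(W_0),\\
j_2(I)&=\chi(\cW_{d-3}(-1))=h^2(\cW_{d-3}(-1))\geq0 .
\end{align*}
\QED

One might hope that (\ref{xie}) holds for all ideals with $\ell(I)=d$ and $G_d$, at least in regular rings. The example with $j_1<0$ in \cite[Example 4.4]{X} does not decide this, because it fails $G_d$. In a regular local ring of dimension at most three the residual hypothesis is automatic, since the ideals $(a):I$ are principal. Our last result shows that the inequality fails in the first remaining dimension.

\begin{Theorem}\label{counter}
Let $R=k[[a,b,c,z]]$ and $m\geq1$. Put
$$e=z^m-a-b-c,\qquad f=ae+bc,\qquad I=(ac,\ be,\ zf,\ f^2).$$
On the punctured spectrum, $I$ defines a regular subscheme of codimension two. In particular $I$ satisfies $G_4$. Moreover $\ell(I)=4$, and
$$j_0(I)=8,\qquad j_1(I)=3-m .$$
\end{Theorem}

\demo The sequence $a,b,c,e$ is regular, and $R/(a,b,c,e)=k[z]/(z^m)$. Put
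$$\mathfrak a=(ac,be,f),\qquad \mathfrak b=(a,b)\cap(c,e)=(ac,ae,bc,be).$$
The module $\mathfrak b/\mathfrak a$ is generated by $ae$ and is killed by $a,b,c,e$. The module $\mathfrak a/I$ is generated by $f$ and is killed by $(z,f,ac,be,ab,ce)$. This ideal is $\m$-primary, since its radical contains $z$, the sum $a+b+c+e$, and the product of any two of $a,b,c,e$. Thus $I$ agrees with $\mathfrak b$ on the punctured spectrum, which proves the first assertion.

Let $x_1,\ldots,x_4$ be general in $I$. Then $J=I$, so all the $v_n$ vanish. Row reduction of the coefficient matrix gives
$$J_2=(g_1,g_2),\qquad g_1=ac+\alpha f,\qquad g_2=be+\beta f,\qquad\alpha,\beta\in\m .$$
It also gives $x_3\equiv fy$ modulo $J_2$, for an element $y$ with $(y,f)=(z,f)$.

We first determine $S$. By Hensel's lemma there are $\sigma,\tau\in\m$ with $\sigma=\alpha+\beta\sigma^2$ and $\tau=\beta+\alpha\tau^2$. Put
$$a'=a+\sigma b,\qquad b'=b+\tau a,\qquad c'=c+\sigma e,\qquad e'=e+\tau c .$$
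Then $a'c'=g_1+\sigma^2g_2$ and $b'e'=g_2+\tau^2g_1$. Since $a',b',c',e'$ is a regular sequence,
$$J_2=(a'c',b'e')=(a',b')\cap(c',e')\cap(a',e')\cap(b',c').$$
Moreover, $a'e'+b'c'=(1+\sigma\tau)f+2\tau ac+2\sigma be$ is a unit multiple of $f$ modulo $J_2$.

The element $z^m$ is a linear combination of $a',b',c',e'$ with unit coefficients. So $z$ and any three of these four elements generate $\m$. Hence $S_1=R/(a',e')$ and $S_2=R/(b',c')$ are regular of dimension two. Up to units, $f=b'c'$ in $S_1$ and $f=a'e'$ in $S_2$. It follows that $\lambda(S_i/(z,f)S_i)=2$ for $i=1,2$.

The first two components of $J_2$ contain $I$, and the last two do not. Therefore
$$S=R/\big((a',e')\cap(b',c')\big)\subseteq S'=S_1\times S_2,\qquad S'/S\cong k[z]/(z^m).$$
In particular $fS'\subseteq S$. We have $IS=f(y,f)S$, and $y,f$ is a regular sequence on $S'$ with $\lambda(S'/(y,f)S')=4$. Hence
$$x_3S:_S\m^\infty=x_3S',\qquad D=fS',\qquad K=S\cap yS'.$$

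We can now compute the terms of Theorem \ref{main}. The first equality gives $\delta=\lambda(S'/S)=m$. The other two give $K+D=S\cap(z,f)S'$, so
$$\gamma=\lambda\big(S'/(z,f)S'\big)-\lambda\big(S'/(S+(z,f)S')\big)=4-1=3 .$$
Since $f^2\in I^2S:\m^\infty$, the module $L(S)_1$ is generated by $x_3=fy$. Thus $\rho=0$, and $j_1(I)=3-m$.

Finally, $\oR$ has finite colength in $S'/yS'$, and $I\oR=f^2\oR$. Hence $j_0(I)=\lambda(S'/(y,f^2)S')=8$. As this is nonzero, $\ell(I)=4$. \QED

\end{document}
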